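\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bG}{\mathbf G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sidon sets and periodic linear groups]{Sidon sets and a Howe--Moore dichotomy for periodic linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Howe--Moore theorem for the infinite simple periodic linear groups, such as $PSL_d(\overline{\mathbb F}_p)$, with the discrete topology. Outside one very sparse set, which does not depend on the representation, a coefficient of a unitary representation without invariant vectors can be large only on finitely many cosets of proper subgroups. As a consequence, each of these amenable groups has a subset of density one that contains no infinite Sidon set and along which every ergodic action is mixing. This settles, in the negative, the amenable case of an old question (see \cite{LR,FT,FHT}): does every infinite subset of a discrete group contain an infinite Sidon set? We deduce that for a completely reducible periodic linear group the answer is affirmative exactly when the group is virtually abelian. Finally, we show that every infinite subset of a hyperbolic group contains an infinite $I_0$ set.
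\end{abstract}

\thanks{{\em 2020 Mathematics Subject Classification.} Primary 43A46, 22D10. Secondary 20F50, 20F67, 20G40, 37A25.\\
{\em Key Words and Phrases:} Sidon set; $I_0$ set; Howe--Moore property; Amenable group; Periodic linear group; Expansion; Hyperbolic group}

\maketitle

\section{Introduction}

A classical theorem of harmonic analysis asserts that every infinite subset of a discrete abelian group contains an infinite Sidon set. The purpose of this paper is to find out how much of this statement survives without commutativity. We show that it breaks down for some of the most familiar amenable groups, and that the reason is a form of the Howe--Moore theorem. We begin by fixing the terminology.

Let $G$ be a discrete group and let $B(G)$ be its Fourier--Stieltjes algebra, which consists of the coefficients $g\mapsto\langle\pi(g)\xi,\zeta\rangle$ of the unitary representations of $G$. Following Ferrer, Hern\'andez and T\'arrega \cite{FHT}, a set $E\subseteq G$ is \emph{weak Sidon} if every bounded function on $E$ extends to a function in the uniform closure of $B(G)$. It is an \emph{$I_0$ set} if the extension can be found in the $C^*$-algebra generated by the constants and the coefficients of irreducible representations. The literature contains several stronger definitions of a Sidon set. For amenable groups they all agree with this one \cite{Pic}, and in that case we drop the word ``weak''.

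A sequence $\{g_n\}$ in $G$ is \emph{weakly Cauchy} if $\{\varphi(g_n)\}$ converges for every $\varphi\in B(G)$. By integral decomposition and dominated convergence, it is enough to test this on irreducible representations. These notions are related by the following version of Rosenthal's dichotomy.

\begin{thm}[\cite{FHT}]\label{FHT}
Every sequence in a metrizable locally compact group has a subsequence that is either weakly Cauchy or an $I_0$ set.
\end{thm}

No infinite subset of a weakly Cauchy sequence can be weak Sidon. Hence the following assertions about a discrete group $G$ are equivalent, and we say that $G$ has the \emph{interpolation property} when they hold:
\begin{enumerate}[(i)]
\item every infinite subset of $G$ contains an infinite $I_0$ set;
\item every infinite subset of $G$ contains an infinite weak Sidon set;
\item no injective sequence in $G$ is weakly Cauchy.
\end{enumerate}

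Abelian groups have this property, by the work of Hartman and Ryll-Nardzewski \cite{HR} and van Douwen \cite{vD}. De Michele and Soardi \cite{DS} established it for $FC$-groups, and further sufficient conditions for (ii) were given in \cite{FHT}. Whether (ii) holds in general is a question that goes back to L\'opez and Ross \cite{LR} and Fig\`a-Talamanca \cite{FT}, and it is recorded as open in \cite{FHT}. The amenable case is the most natural one, because there the answer does not depend on the choice of definition.

Among non-discrete groups there is a well-known obstruction. Howe and Moore \cite{HM} proved that, for a connected simple Lie group with finite center, all coefficients of unitary representations without nonzero invariant vectors vanish at infinity. Every sequence tending to infinity is then weakly Cauchy. A discrete group with an infinite proper subgroup cannot behave in this way (see \cite{CCLTV}). Indeed, if $H$ has infinite index in $G$, then $\ell^2(G/H)$ has no nonzero invariant vector, and the indicator function of each coset of $H$ is one of its coefficients.

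Our main result says that cosets are almost the only obstruction for the infinite simple periodic linear groups. Here \emph{periodic} means that all elements have finite order, and \emph{linear} means embeddable in $GL_n$ over a field. By Schur's theorem these groups are locally finite \cite{Weh}, and hence amenable. The basic examples are the groups $PSL_d(K)$, where $d\geq2$ and $K$ is an infinite algebraic extension of a finite field.

We rely on two deep results. In their statements, and throughout the paper, $L'$ denotes the commutator subgroup of $L$ and $\bG^\Phi$ denotes the group of fixed points of an endomorphism $\Phi$ of $\bG$.

\begin{thm}[Larsen and Pink, {\cite[Theorem 0.5]{LP}}]\label{LP}
Every adjoint simple algebraic group $\bG$ over an algebraically closed field $k$ has a finite-dimensional rational module $V$ with the following property. Let $L\leq\bG$ be a finite subgroup such that all $L$-invariant subspaces of $V$ are $\bG$-invariant. Then $k$ has positive characteristic, and there is a Frobenius map $\Phi$ of $\bG$ such that $(\bG^\Phi)'$ is a non-abelian simple group and $(\bG^\Phi)'\leq L\leq\bG^\Phi$.
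\end{thm}

The second one is the product theorem, first obtained by Helfgott \cite{Hel} for $SL_2(\mathbb F_p)$.

\begin{thm}[Breuillard, Green and Tao \cite{BGT}; Pyber and Szab\'o \cite{PS}]\label{product}
If $A$ generates a finite simple group $S$ of Lie type, then $A^3=S$ or $|A^3|\geq|A|^{1+\eps_0}$, where $\eps_0>0$ depends only on the rank of $S$.
\end{thm}

We turn Theorem \ref{product} into a spectral estimate by the method of Bourgain and Gamburd \cite{BG}. That method was applied to random generators of groups of Lie type by Breuillard, Green, Guralnick and Tao \cite{BGGT}. Our situation differs from theirs in that all generators but one are prescribed, and the estimate has to improve with their number, however large their field of definition may be. The idea of discarding a sparse set of algebraic exceptions comes from Breuillard and Gamburd \cite{BrG}. The closest result that we know on non-concentration on subgroups is the uniform spectral gap for quasi-regular representations of Becker and Breuillard \cite{BB}, although we do not use it.

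The paper is arranged as follows. Section 2 collects what we need about finite subgroups of algebraic groups, and Section 3 contains the spectral estimates. The main theorem is proved in Section 4 and applied to interpolation sets in Section 5. Section 6, which is independent of Sections 2--5, deals with hyperbolic groups.

Our results are the following. In the first two, $G$ is an infinite simple periodic linear group and $G_1\leq G_2\leq\cdots$ is any sequence of finite subgroups with union $G$. Such sequences exist because $G$ is countable (Lemma \ref{dense}).

\begin{thmx}\label{A}
For every $\eps>0$ there is a set $Z\subseteq G$, with $|Z\cap G_j|\leq|G_j|^\eps$ for all $j$, such that each sequence $\{g_n\}$ in $G\setminus Z$ satisfies exactly one of the following conditions:
\begin{enumerate}[(a)]
\item some coset of a proper subgroup of $G$ contains $g_n$ for infinitely many $n$;
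\item $\pi(g_n)\to0$ in the weak operator topology for every unitary representation $\pi$ of $G$ without nonzero invariant vectors.
\end{enumerate}
Moreover, if $\varphi$ is a coefficient of such a representation and $\delta>0$, then the set $\{g\in G\setminus Z:|\varphi(g)|\geq\delta\}$ is covered by finitely many cosets of proper subgroups.
\end{thmx}

\begin{thmx}\label{B}
There is a set $E\subseteq G$ with $|E\cap G_j|/|G_j|\to1$ such that, for every unitary representation $\pi$ of $G$, the operators $\pi(g)$ converge weakly to the projection onto the invariant vectors as $g$ tends to infinity in $E$. In particular, $E$ contains no infinite Sidon set and no infinite $I_0$ set.
\end{thmx}

\begin{thmx}\label{C}
A completely reducible periodic linear group over an algebraically closed field has the interpolation property if and only if it is virtually abelian.
\end{thmx}

\begin{thmx}\label{D}
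Every hyperbolic group has the interpolation property.
\end{thmx}

\section{Finite subgroups of simple algebraic groups}

In Sections 2--4, $\bG$ is an adjoint simple algebraic group over an algebraically closed field $k$. We identify it with its group of $k$-points, which is abstractly simple. The word \emph{dense} refers to the Zariski topology.

Fix a non-trivial irreducible rational module $W$, of dimension $d$. The group $\bG$ acts faithfully on it. Fix also a finite-dimensional space $\cP$ of regular functions on $\bG$ that contains the coefficients of $W$, of $W^*$ and of the module $V$ in Theorem \ref{LP}, and that is invariant under left translations, right translations and algebraic automorphisms. Such a space exists because translations act locally finitely and the inner automorphisms have finite index among all algebraic automorphisms. Set $r=\dim\cP$.

\begin{defn}
A subset of $\bG$ is \emph{general} if no nonzero function in $\cP$ vanishes on it. A finite set $F$ is \emph{in general position} if the evaluations at any $r$ or fewer distinct points of $F$ are linearly independent on $\cP$.
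\end{defn}

Translates of general sets are general, and every dense set has a finite general subset. If $F$ is in general position, then each of its $r$-element subsets is general, and $F\cup\{a\}$ is in general position for all $a$ outside a proper closed subset of $\bG$. Theorem \ref{LP} applies to every finite general subgroup. In particular such subgroups exist only in positive characteristic, which we assume from now on.

\subsection{Frobenius maps}
Let $\cA$ be the group of permutations of $\bG$ generated by the bijective algebraic endomorphisms. By the classification of isogenies \cite[\S1.15]{GLS}, there is a homomorphism $\deg\colon\cA\to\mathbb Z$ that is positive on Frobenius maps and whose kernel is the group of algebraic automorphisms. We view $\bG$ as the subgroup of inner automorphisms in $\cA$. Thus $g\in\bG$ commutes with $\sigma\in\cA$ if and only if $\sigma(g)=g$.

\begin{lem}\label{frob}
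Let $L$ be a finite general subgroup of $\bG$. The elements of $\cA$ that fix $L$ pointwise form an infinite cyclic group on which $\deg$ is injective. Let $\sigma_L$ be its generator of positive degree. Then:
\begin{enumerate}[(a)]
\item each positive power of $\sigma_L$ has finitely many fixed points;
\item $L'=(\bG^{\sigma_L})'$ is a non-abelian simple group of Lie type, of rank at most that of $\bG$;
\item every perfect subgroup fixed pointwise by $\sigma_L$ is contained in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
If an algebraic automorphism $\alpha$ fixes $L$ pointwise and $f\in\cP$, then $f\circ\alpha-f$ belongs to $\cP$ and vanishes on $L$, so it is zero. Since $\cP$ separates points, $\alpha$ is the identity. Hence $\deg$ is injective on the pointwise stabilizer of $L$.

This stabilizer contains the map $\Phi$ of Theorem \ref{LP}. It is therefore infinite cyclic, and $\Phi$ is a positive power of $\sigma_L$. This gives (a). It also gives
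\[
(\bG^\Phi)'\leq L\leq\bG^{\sigma_L}\leq\bG^\Phi .
\]
Taking commutator subgroups we obtain (b), and (c) follows from (b).
\end{proof}

\begin{lem}\label{dense}
Let $G$ be a dense periodic subgroup of $\bG$. Then $G$ is countable, $G'$ is infinite and simple, and every finite subset of $G'$ lies in a finite perfect subgroup of $G'$. Conversely, every infinite simple periodic linear group is isomorphic to a dense subgroup of some adjoint simple algebraic group.
\end{lem}

\begin{proof}
Being dense and locally finite, $G$ is the directed union of its finite general subgroups. Fix one of them, $L$. If $H\geq L$ is another, then $\sigma_H$ is a positive power of $\sigma_L$. So $G$ lies in the union of the finite groups $\bG^{\sigma_L^i}$, $i\geq1$. The group $G'$ is the directed union of the simple groups $H'$, so it is simple. It is infinite because it is dense in $\bG'=\bG$.

The Zariski closure of an infinite simple linear group is connected and not solvable. Hence it has an adjoint simple quotient, in which the group embeds densely.
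\end{proof}

The next lemma shows that proper subgroups are detected by linear algebra in bounded dimension. Given a linear representation $\rho$, we write $\spn(H)$ for the linear span of $\rho(H)$.

\begin{lem}\label{span}
Let $S$ be a finite general non-abelian simple subgroup of $\bG$, and let $H$ be a proper subgroup of $S$. There is a representation $\rho$ of $S$ over $k$, of dimension at most $\max\{r,2d\}$, for which $\spn(H)\neq\spn(S)$.
\end{lem}

\begin{proof}
Suppose that a nonzero $f\in\cP$ vanishes on $H$, and let $\rho$ be the action on $\cP$ by right translations. The linear functional $T\mapsto(Tf)(1)$ vanishes on $\spn(H)$, but not on $\spn(S)$.

If $H$ is general, let $\rho(g)$ act on $W\oplus W$ as $(g,\sigma_H(g))$. Every element of $\spn(H)$ has the form $(T,T)$. If the same were true of $\spn(S)$, then $\sigma_H$ would fix $S$ pointwise, and Lemma \ref{frob}(c) would give $S\leq H$.
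\end{proof}

\subsection{Escaping sequences}
From here to the end of Section 4, $G$ is a dense simple periodic subgroup of $\bG$. A sequence in $G$ is \emph{escaping} if it does not satisfy condition (a) of Theorem \ref{A}.

\begin{lem}\label{escape}
\begin{enumerate}[(a)]
\item There is a countable family of proper subgroups of $G$ such that every proper subgroup is contained in one of them.
\item Let $\{g_n\}$ be escaping, and let $L,L_*$ be finite general subgroups of $G$. Then each finite subset of $G$ lies in $\langle L,g_nL_*g_n^{-1}\rangle$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with an observation. Let $L\leq G$ be finite and general. For a finite subgroup $H\geq L$, write $\sigma_H=\sigma_L^{i(H)}$. For a prime power $u>1$, set
\[
J(L,u)=\{x\in G:\sigma_L^i(x)=x\text{ for some $i\geq1$ with }u\nmid i\}.
\]
The integers not divisible by $u$ are closed under least common multiples, so $J(L,u)$ is a subgroup.

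Let $M\geq L$ be a finite perfect subgroup of $G$. If $u\mid i(M)$, then $J(L,u)$ does not contain $M$, and hence it is proper. If $H\geq L$ is finite and does not contain $M$, then $i(M)\nmid i(H)$ by Lemma \ref{frob}(c). Consequently, given a sequence of such subgroups $H_n$, there is a prime power $u$ such that
\begin{equation}\label{u}
J(L,u)\neq G\qquad\text{and}\qquad u\nmid i(H_n)\ \text{ for infinitely many }n.
\end{equation}

(a) The closure of a subset of $G$ is the common zero set of the polynomials, up to some degree, that vanish on some finite subset of $G$. So there are only countably many such closures, and this takes care of the subgroups that are not dense.

Let $H$ be a dense proper subgroup. Choose a finite general $L\leq H$ and a finite perfect $M\geq L$ not contained in $H$. Write $H$ as an increasing union of finite subgroups $H_n\geq L$. By \eqref{u}, $H$ is contained in a proper subgroup of the form $J(L,u)$, and there are countably many of these.

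(b) Put $H_n=\langle L,g_nL_*g_n^{-1}\rangle$. If the assertion fails, then some finite perfect $M\geq L$ is not contained in $H_n$ for infinitely many $n$. By \eqref{u}, we may pass to a subsequence and assume that $u\nmid i(H_n)$ for all $n$, where $J(L,u)\neq G$.

Given $m$ and $n$, let $i$ be the least common multiple of $i(H_m)$ and $i(H_n)$. The elements $g_m^{-1}\sigma_L^ig_m$ and $g_n^{-1}\sigma_L^ig_n$ of $\cA$ fix $L_*$ pointwise and have the same degree. By Lemma \ref{frob} they are equal. Therefore $\sigma_L^i$ fixes $g_ng_m^{-1}$, which thus belongs to $J(L,u)$. The whole subsequence lies in one coset of $J(L,u)$, a contradiction.
\end{proof}

\section{Spectral estimates}

For a finitely supported probability measure $\nu$ on a group, we write $\check\nu(x)=\nu(x^{-1})$ and $\pi(\nu)=\sum_x\nu(x)\pi(x)$. Powers of measures are convolution powers. The uniform measure on a finite set $F$ is $\mu_F$, and $\lambda$ is the left regular representation.

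\subsection{Return probabilities}
Let $F,F_*\subseteq\bG$ be sets in general position, both of cardinality $N\geq r$. For an element $x$ of $\bG$, or of a larger group, let $\nu_x$ be the distribution of $axbx^{-1}$, where $(a,b)$ is uniform in $F\times F_*$. Set
\[
p_m(x)=(\check\nu_x*\nu_x)^m(1),\qquad B_m=\{x\in\bG:p_m(x)>(4r/N)^m\}.
\]
In this subsection we identify $\bG$ with its image in $SL(W)$, which is a closed subgroup. The first lemma is a variant of Powers' averaging argument \cite{Pow}.

\begin{lem}\label{pole}
Let $\Lambda=SL(W\otimes k((t)))$, and suppose that some entry of $y\in\Lambda$ has a pole. Then $p_m(y)\leq(4r/N)^m$ for all $m\geq1$.
\end{lem}

\begin{proof}
Write $y=t^{-e}(y_0+ty_1+\cdots)$ with $e>0$ and $y_0\neq0$. Since $\det y=1$, the matrix $y_0$ is singular. So its image and its kernel are proper subspaces of $W$.

Fix a nonzero $v\in W$. For $\gamma\in\Lambda$, let $c(\gamma)\in W\setminus\{0\}$ be the leading coefficient of the Laurent series $\gamma v$. Then $c(a\gamma)=a\,c(\gamma)$ for $a\in\bG$. Define
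\[
U=\{\gamma:c(\gamma)\in\operatorname{im}y_0\},\qquad U_*=\{\gamma:c(\gamma)\in\ker y_0\}.
\]
We have $y(\Lambda\setminus U_*)\subseteq U$.

Given $\gamma$, the elements $a\in\bG$ with $a^{-1}\gamma\in U$ are zeros of a coefficient of $W^*$. This coefficient can be taken nonzero because $W$ is irreducible. Hence at most $r$ of these elements belong to $F$. For $\phi\in\ell^2(U)$, the Cauchy--Schwarz inequality gives
\[
\|\lambda(\mu_F)\phi\|^2\leq\frac r{N^2}\sum_{\gamma}\sum_{a\in F}|\phi(a^{-1}\gamma)|^2=\frac rN\|\phi\|^2 .
\]
Thus $\|\lambda(\mu_F)1_U\|\leq\sqrt{r/N}$. The same argument, with coefficients of $W$, yields $\|1_{U_*}\lambda(\mu_{F_*})\|=\|\lambda(\check\mu_{F_*})1_{U_*}\|\leq\sqrt{r/N}$. Since
\[
\lambda(y)=1_U\lambda(y)1_{\Lambda\setminus U_*}+\lambda(y)1_{U_*},
\]
we conclude that $\|\lambda(\nu_y)\|\leq2\sqrt{r/N}$. Finally, $p_m(y)\leq\|\lambda(\nu_y)\|^{2m}$.
\end{proof}

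\begin{prop}\label{count}
There is a constant $C\geq1$, independent of $F$, $F_*$ and $N$, such that $|B_m|\leq N^{Cm}$ for all $m\geq1$.
\end{prop}

\begin{proof}
The number $p_m(x)$ is the proportion of words $w$ with $w(x)=1$ in a list of $N^{4m}$ words in $x^{\pm1}$ with coefficients in $\bG$. The entries of the matrices $w(x)-1$ form a family $\mathcal F$ of at most $d^2N^{4m}$ polynomials, each of degree at most $2md$ in the entries of $x$.

Take $x\in B_m$, and let $Y_x\subseteq\bG$ be the common zero set of the members of $\mathcal F$ that vanish at $x$. We claim that $Y_x$ is finite. Otherwise it contains an irreducible affine curve. Some coordinate has a pole at a point of the smooth projective model of this curve. Expanding at that point, we get a matrix $y\in\Lambda$ with a pole, such that $w(y)=1$ for every word $w$ in the list with $w(x)=1$. Then $p_m(y)\geq p_m(x)$, contrary to Lemma \ref{pole}.

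Now put $\mathcal Y_0=\{\bG\}$. Let $\mathcal Y_{i+1}$ consist of the irreducible components of the sets $Y\cap\{f=0\}$, where $Y\in\mathcal Y_i$ and $f\in\mathcal F$ does not vanish identically on $Y$. The members of $\mathcal Y_i$ have codimension $i$ in $\bG$. By B\'ezout's inequality, the sum of their degrees is at most $\deg(\bG)(2md^3N^{4m})^i$.

If $x\in B_m$ lies in a member $Y$ of $\mathcal Y_i$ of positive dimension, then $Y\not\subseteq Y_x$, so $x$ lies in a member of $\mathcal Y_{i+1}$. Hence $\{x\}\in\mathcal Y_{\dim\bG}$ for all $x\in B_m$, and the estimate follows.
\end{proof}

\subsection{Expansion}
The following proposition is the Bourgain--Gamburd argument \cite{BG}. We include the deduction because we need the conclusion with a power saving.

\begin{prop}\label{machine}
For every $\eta>0$ there is $c>0$ with the following property. Let $S$ be a sufficiently large finite simple group of Lie type, of rank at most that of $\bG$. Let $\tau_0$ be a symmetric probability measure on $S$ that gives mass at most $|S|^{-\eta}$ to every coset of every proper subgroup. Then $\|\pi(\tau_0)\|\leq|S|^{-c}$ for every unitary representation $\pi$ of $S$ without nonzero invariant vectors.
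\end{prop}

\begin{proof}
We use two facts besides Theorem \ref{product}. First, non-trivial irreducible unitary representations of $S$ have dimension at least $|S|^a$, where $a>0$ depends only on the rank \cite{LS}. The second is the weighted Balog--Szemer\'edi--Gowers lemma (see \cite{BG} and \cite{Tao}). It provides an absolute constant $C_0$ such that, if $\tau$ is a symmetric probability measure on $S$, $K\geq2$ and $\|\tau*\tau\|_2\geq K^{-1}\|\tau\|_2$, then there are $A\subseteq S$ and $x\in S$ with
\[
|A^3|\leq K^{C_0}|A|,\qquad K^{-C_0}\leq|A|\,\|\tau\|_2^2\leq K^{C_0},\qquad\tau(xA)\geq K^{-C_0}.
\]

Let $\tau$ be a power of $\tau_0$. It satisfies the same bound on cosets, and in particular $\|\tau\|_2^2\leq|S|^{-\eta}$. Take $K=|S|^\delta$, where $\delta>0$ is small in terms of $\eta$, $a$ and $\eps_0$. Suppose that $\|\tau\|_2^2>|S|^{-1+a/2}$ and $\|\tau*\tau\|_2\geq K^{-1}\|\tau\|_2$. The resulting set $A$ generates $S$, because $\tau(xA)>|S|^{-\eta}$. Moreover, $|A|\geq|S|^{\eta-C_0\delta}$ and $|A^3|\leq|S|^{1-a/2+2C_0\delta}<|S|$. Theorem \ref{product} gives $|A|^{\eps_0}\leq|S|^{C_0\delta}$, which is false for small $\delta$.

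Therefore, after at most $1/\delta$ squarings, we reach a power $\tau$ with $\|\tau\|_2^2\leq|S|^{-1+a/2}$. For a non-trivial irreducible $\pi$, Plancherel's formula yields
\[
\|\pi(\tau)\|^2\leq\frac{|S|\,\|\tau\|_2^2}{\dim\pi}\leq|S|^{-a/2}.
\]
Since $\pi(\tau_0)$ is self-adjoint, we may take $c=2^{-1/\delta}a/4$.
\end{proof}

We now show that non-concentration on cosets has to be checked for only one step of the random walk, provided that the return probabilities are small. The proof is an induction on the linear dimension of stabilizers, carried out by means of diagonal actions; compare \cite{BB}.

\begin{prop}\label{gap}
For every $\kappa\in(0,1]$ there are $c>0$ and $N_0\geq r$ with the following property. Let $N\geq N_0$, and let $S$ be a finite general non-abelian simple subgroup of $\bG$ whose order is large enough in terms of $N$ and $\kappa$. Put $m=\lfloor\kappa\log|S|/\log N\rfloor$. Suppose that $\nu$ is a probability measure on $S$ such that:
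\begin{enumerate}[(a)]
\item $|\supp\nu|\leq N^2$;
\item $\nu$ gives mass at most $4r/N$ to every coset of every proper subgroup;
\item $(\check\nu*\nu)^m(1)\leq(4r/N)^m$.
\end{enumerate}
Then $\|\pi(\nu)\|\leq N^{-c}$ for every unitary representation $\pi$ of $S$ without nonzero invariant vectors.
\end{prop}

\begin{proof}
Set $\theta=\check\nu*\nu$. It also satisfies (b), and it acts as a positive operator in every unitary representation. Fix a proper subgroup $H<S$ and a representation $\rho$ as in Lemma \ref{span}. It is faithful, since $S$ is simple. Define the \emph{height} of a subgroup $L\leq S$ to be $\dim\spn(L)$. All heights are at most $D=\max\{r,2d\}^2$, and only the trivial subgroup has height $1$.

\smallskip
\noindent\emph{Claim.} Let $1\leq j<\dim\spn(S)$, and let $X$ be a finite $S$-set all of whose stabilizers have height at most $j$. If $\phi\in\ell^2(X)$ is non-negative and $|\supp\phi|\leq N^{m/2^j}$, then
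\[
\langle\theta\phi,\phi\rangle\leq4rN^{-1/2^j}\|\phi\|_2^2 .
\]

We argue by induction on $j$. We may assume that $X$ is transitive, that its stabilizers have height exactly $j$, and that $\|\phi\|_2=1$.

If $j=1$, the action is free. The function $\theta^m$ is positive definite, so (c) bounds all of its values. Jensen's inequality for the spectral measure of $\phi$ gives
\[
\langle\theta\phi,\phi\rangle^m\leq\langle\theta^m\phi,\phi\rangle\leq(4r/N)^m\|\phi\|_1^2\leq(4r/N)^mN^{m/2},
\]
as required.

Let $j\geq2$. Call $x,y\in X$ equivalent if their stabilizers satisfy $\spn(S_x)=\spn(S_y)$. The group $S$ permutes the equivalence classes, and the stabilizer of each class is a proper subgroup. Indeed, otherwise $\{g\in S:\rho(g)\in\spn(S_x)\}$ would be a normal subgroup of $S$ of height $j$, which is neither trivial nor equal to $S$.

Let $S$ act diagonally on $X\times X$. Write $\phi\otimes\phi=\psi_0+\psi_1$, where $\psi_0$ is supported on the inequivalent pairs and $\psi_1$ on the equivalent ones. Both sets of pairs are invariant, so
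\[
\langle\theta\phi,\phi\rangle^2\leq\sum_g\theta(g)\langle g\phi,\phi\rangle^2=\langle\theta\psi_0,\psi_0\rangle+\langle\theta\psi_1,\psi_1\rangle.
\]
The stabilizer of an inequivalent pair has height less than $j$, and $|\supp\psi_0|\leq N^{m/2^{j-1}}$. By induction, the first term on the right is at most $4rN^{-1/2^{j-1}}$.

For an equivalence class $Q$, put $q_Q=\sum_{x\in Q}\phi(x)^2$. These numbers add up to $1$, and the restriction of $\psi_1$ to $Q\times Q$ has norm $q_Q$. By (b),
\[
\langle\theta\psi_1,\psi_1\rangle\leq\sum_{Q,R}q_Qq_R\,\theta(\{g:gQ=R\})\leq4r/N.
\]
Hence $\langle\theta\phi,\phi\rangle^2\leq8rN^{-1/2^{j-1}}$, which proves the Claim.

\smallskip
Set $s=2^{-D}$, $N_0=(4r)^{2/s}$ and $n=\lfloor sm/4\rfloor$. Let $Y$ be the image of $\supp\theta^n$ in $S/H$. Then $|Y|\leq N^{4n}\leq N^{sm}$. The compression of $\theta$ to $\ell^2(Y)$ is a symmetric matrix with non-negative entries. By the Claim, its norm is at most $4rN^{-s}\leq N^{-s/2}$.

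Since $1\in\supp\theta$, the first $n$ steps of the random walk starting at the point $H$ stay in $Y$. Therefore, when $|S|$ is large,
\[
\theta^n(xH)\leq N^{-sn/2}\leq|S|^{-\kappa s^2/16}\qquad\text{for all }x\in S.
\]
As $H$ was arbitrary, Proposition \ref{machine} applies to $\theta^n$. It gives $c'>0$, depending only on $\kappa$ and $\bG$, such that
\[
\|\pi(\nu)\|^{2n}=\|\pi(\theta^n)\|\leq|S|^{-c'}\leq N^{-c'n}.
\]
We take $c=c'/2$.
\end{proof}

\section{The dichotomy for simple periodic linear groups}

Two more lemmas are needed. The first verifies hypothesis (b) of Proposition \ref{gap}. The second allows us to approximate certain weak limits by averages over sets in general position.

\begin{lem}\label{onestep}
Let $F,F_*$ be sets in general position, of cardinality $N\geq r$, contained in a finite perfect subgroup $M\leq G$. For $g\in G$, put $S_g=\langle M,g\rangle'$. Then $S_g$ is a finite general non-abelian simple group that contains $M$, is normalized by $g$ and supports $\nu_g$. If $\{g_n\}$ is escaping, then:
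\begin{enumerate}[(a)]
\item each finite subset of $G$ lies in $S_{g_n}$ for all large $n$;
\item for all large $n$, the measure $\nu_{g_n}$ gives mass at most $2r/N$ to every coset of every proper subgroup of $S_{g_n}$.
\end{enumerate}
\end{lem}

\begin{proof}
The initial assertions follow from Lemma \ref{frob}(b) and the equality $M=M'$. Part (a) follows from Lemma \ref{escape}(b) with $L=L_*=M$.

By the same lemma, if $n$ is large and $g=g_n$, then $H_0=\langle L,gL_*g^{-1}\rangle$ contains $M$ for all general subgroups $L,L_*\leq M$. In that case $\sigma_{H_0}$ fixes both $L_*$ and $gL_*g^{-1}$ pointwise. So $g^{-1}\sigma_{H_0}(g)$ centralizes $L_*$, and it is trivial by Lemma \ref{frob}. Thus $\sigma_{H_0}$ fixes $\langle M,g\rangle$ pointwise, and Lemma \ref{frob}(c) gives
\begin{equation}\label{gen}
\langle L,gL_*g^{-1}\rangle=S_g\qquad\text{for all general subgroups }L,L_*\leq M.
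\end{equation}

Suppose that $\nu_g(Hx)>2r/N$, where $H\leq S_g$. Join $a\in F$ to $b\in F_*$ when $agbg^{-1}\in Hx$. This bipartite graph has more than $2rN$ edges, so both ends of some edge $(a_0,b_0)$ have degree at least $r$. Let $A$ be the set of neighbours of $b_0$, and let $A_*$ be that of $a_0$. Both sets are general. The group $a_0^{-1}Ha_0$ contains $a_0^{-1}A$ and $g(A_*b_0^{-1})g^{-1}$. By \eqref{gen}, $H=S_g$.
\end{proof}

\begin{lem}\label{approx}
Let $\{g_n\}$ be escaping, and let $\pi$ be a unitary representation of $G$ such that $\pi(g_n)\to T$ weakly. There is $\ell\geq1$ with the following property. For all unit vectors $\xi,\zeta$ and all $N$, there are sets $F,F_*\subseteq G$ in general position, of cardinality $N$, such that
\[
\|\pi(\mu_F)^*\zeta-(TT^*)^\ell\zeta\|\leq\sqrt{5/N},\qquad\|\pi(\mu_{F_*})\xi-(T^*T)^\ell\xi\|\leq\sqrt{5/N}.
\]
\end{lem}

\begin{proof}
Pass to a subsequence whose Zariski closure $Y$ is minimal. Then each proper closed subset of $Y$ contains $g_n$ for only finitely many $n$, and $Y$ is irreducible. By \cite[\S7.5]{Hum}, the subgroup generated by $YY^{-1}$ is closed and equals a finite power of $YY^{-1}$. Its intersection with $G$ has a coset containing the whole subsequence, so this subgroup is $\bG$. The same holds for $Y^{-1}Y$. Choose $\ell$ with $(YY^{-1})^\ell=(Y^{-1}Y)^\ell=\bG$.

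Let $R=(T^*T)^\ell$, let $\mathcal U$ be a weakly open set containing $R$, and let $f\neq0$ be a regular function on $\bG$. We claim that there is $b\in G$ with $\pi(b)\in\mathcal U$ and $f(b)\neq0$. Indeed, the function
\[
f(y_1^{-1}y_2\cdots y_{2\ell-1}^{-1}y_{2\ell})
\]
is not identically zero on $Y^{2\ell}$. For $i=1,\dots,2\ell$ in turn, replace $y_i$ by a term $g_{n_i}$, and replace the $i$th factor of $T^*T\cdots T^*T$ by the corresponding operator $\pi(g_{n_i})^{\mp1}$. If $n_i$ is large, the function is still not identically zero in the remaining variables. The product of operators also stays in $\mathcal U$, because multiplication is separately weakly continuous. After the last step we have the element $b$.

By the claim, we can choose distinct $b_1,\dots,b_N\in G$ successively, in general position, so that the vectors $v_i=\pi(b_i)\xi-R\xi$ satisfy $|\langle v_i,v_j\rangle|\leq1/N$ for $i\neq j$. Since $\|v_i\|\leq2$, their average has norm at most $\sqrt{5/N}$. This gives $F_*$. The set $F$ is obtained in the same way, using $(TT^*)^\ell$ and the vectors $\pi(a_i)^*\zeta-(TT^*)^\ell\zeta$.
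\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
By Lemma \ref{dense}, we may assume that $G$ is dense in $\bG$. We may also assume that $\eps\leq1$. Set $\kappa=\eps/(2C)$, with $C$ as in Proposition \ref{count}, and let $c$ and $N_0$ be given by Proposition \ref{gap}.

We first construct $Z$. Consider a pair $F,F_*\subseteq G$ of sets in general position of the same cardinality $N\geq N_0$. Choose a finite perfect subgroup $M\leq G$ containing both, define $S_g$ as in Lemma \ref{onestep}, and put
\[
m(g)=\lfloor\kappa\log|S_g|/\log N\rfloor,\qquad Z(F,F_*)=\{g\in G:m(g)\geq1,\ g\in B_{m(g)}\}.
\]
If $M\leq G_j$, then $S_g\leq G_j$ for all $g\in G_j$. So Proposition \ref{count} gives
\[
|Z(F,F_*)\cap G_j|\leq\sum_{1\leq m\leq\kappa\log|G_j|/\log N}N^{Cm}\leq2|G_j|^{\eps/2}.
\]
Enumerate the sets $Z(F,F_*)$ as $Z_1,Z_2,\dots$. Choose $j_i$ so that $|Z_i\cap G_j|\leq2^{-i}|G_j|^\eps$ for all $j>j_i$, and define
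\[
Z=\bigcup_{i\geq1}(Z_i\setminus G_{j_i}).
\]
Then $|Z\cap G_j|\leq|G_j|^\eps$ for all $j$, and each set $Z(F,F_*)\setminus Z$ is finite.

Proper subgroups of $G$ have infinite index. Hence the quasi-regular representations show that (a) and (b) cannot both hold.

Now let $\{g_n\}$ be an escaping sequence in $G\setminus Z$, and let $\pi$ have no nonzero invariant vectors. Since $G$ is countable, we may assume that the Hilbert space is separable. By weak sequential compactness, it suffices to show that if $\pi(g_n)\to T$ weakly, then $T=0$.

Take $\ell$ as in Lemma \ref{approx}. Fix unit vectors $\xi,\zeta$ and an integer $N\geq N_0$, and let $F,F_*$ be the sets provided by that lemma. Each element of $G$ occurs only finitely many times in the sequence, so $g_n\notin Z(F,F_*)$ for large $n$. By Lemma \ref{onestep}, we have $|S_{g_n}|\to\infty$, and $\nu_{g_n}$ satisfies all the hypotheses of Proposition \ref{gap} on $S_{g_n}$ when $n$ is large.

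Let $P_n$ be the projection onto the vectors fixed by $S_{g_n}$. It commutes with $\pi(g_n)$, because $g_n$ normalizes $S_{g_n}$. Therefore
\[
\|\pi(\mu_F)\pi(g_n)\pi(\mu_{F_*})(1-P_n)\|=\|\pi(\nu_{g_n})(1-P_n)\|\leq N^{-c}
\]
for large $n$. The projections onto the $G_j$-fixed vectors decrease strongly to $0$, so $P_n\to0$ strongly by Lemma \ref{onestep}(a). Letting $n\to\infty$, we get
\[
|\langle T\pi(\mu_{F_*})\xi,\pi(\mu_F)^*\zeta\rangle|\leq N^{-c}.
\]
By the choice of $F$ and $F_*$, it follows that
\[
|\langle T(T^*T)^\ell\xi,(TT^*)^\ell\zeta\rangle|\leq N^{-c}+2\sqrt{5/N}.
\]
The left-hand side does not depend on $N$, and $\xi,\zeta$ are arbitrary. Hence $T(T^*T)^{2\ell}=0$, which implies $T=0$. This proves the dichotomy.

Finally, let $X_1,X_2,\dots$ list the cosets of the subgroups in Lemma \ref{escape}(a). If a set $A\subseteq G$ is not covered by finitely many cosets of proper subgroups, then any choice of $g_n\in A\setminus(X_1\cup\dots\cup X_n)$ gives an escaping sequence. For $A=\{g\in G\setminus Z:|\varphi(g)|\geq\delta\}$, such a sequence would contradict (b).
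\end{proof}

The set $Z$ enters the proof only through the condition $g\notin B_{m(g)}$. Removing it by this method would require a form of expansion that is uniform over all generators, in the spirit of the problem studied in \cite{BrG}.

\begin{quest}
Does Theorem \ref{A} hold with $Z=\emptyset$?
\end{quest}

\section{Interpolation sets}

We now draw the consequences of Theorem \ref{A} for Sidon sets and $I_0$ sets. Densities are taken along the subgroups $G_j$.

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Let $Z$ be given by Theorem \ref{A} with $\eps=1/2$, and let $X_1,X_2,\dots$ be the cosets listed at the end of its proof. A proper subgroup $H$ has infinite index, so $[G_j:H\cap G_j]\to\infty$. Thus each $X_i$ has density zero. Choose $j_i$ so that $|X_i\cap G_j|\leq2^{-i}|G_j|$ for $j>j_i$. By dominated convergence, the set
\[
E=G\setminus\Big(Z\cup\bigcup_{i\geq1}(X_i\setminus G_{j_i})\Big)
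\]
has density one. It meets each coset of each proper subgroup in a finite set, so any enumeration of $E$ is an escaping sequence in $G\setminus Z$.

Apply Theorem \ref{A} to the orthogonal complement of the invariant vectors of $\pi$. This gives the stated convergence. In particular the enumeration is weakly Cauchy, so no infinite subset of $E$ is Sidon or $I_0$.
\end{proof}

\begin{cor}
Let $G$, $Z$ and $E$ be as in Theorems \ref{A} and \ref{B}.
\begin{enumerate}[(a)]
\item Every Sidon set in $G$ is contained in the union of $Z$ and finitely many cosets of proper subgroups.
\item For every ergodic measure-preserving action of $G$ on a probability space $(\Omega,\mu)$ and all measurable sets $A_1,A_2$, we have $\mu(gA_1\cap A_2)\to\mu(A_1)\mu(A_2)$ as $g\to\infty$ in $E$.
\item If $A\subseteq G$ has positive upper density, then $AA^{-1}$ contains all but finitely many elements of $E$.
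\end{enumerate}
\end{cor}

\begin{proof}
A set for which (a) fails contains an escaping sequence in $G\setminus Z$, which is weakly Cauchy and has infinite range. For (b), apply Theorem \ref{B} to $L^2(\Omega,\mu)$.

For (c), pass to a subsequence of $\{G_j\}$ along which $A$ has density $\alpha>0$ and the density $\varphi(g)$ of $gA\cap A$ exists for every $g$. The function $\varphi-\alpha^2$ is positive definite. By Theorem \ref{B}, the limit of $\varphi$ along $E$ exists and is at least $\alpha^2$.
\end{proof}

\begin{rem}
A weakly Cauchy sequence remains so in every larger group. Every countable amenable group embeds in a finitely generated amenable group \cite{OO}. Hence there are also finitely generated amenable groups without the interpolation property.
\end{rem}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
Virtually abelian groups have the interpolation property (see Lemma \ref{closure} below). Suppose that $G$ is completely reducible, periodic and not virtually abelian. The identity component $\mathbf H$ of its Zariski closure is reductive and non-abelian. Replacing $G$ by $G\cap\mathbf H$, we may assume that $G$ is dense in $\mathbf H$.

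The quotient of $\mathbf H$ by its center is a non-empty product of adjoint simple groups. By Lemma \ref{dense}, the image of $G'$ in each factor is an infinite simple periodic linear group. A subdirect product of finitely many non-abelian simple groups is isomorphic to the direct product of some of them. So the image of $G'$ in the whole product contains an infinite simple periodic linear group $S$. Let $\widetilde S$ be the commutator subgroup of the preimage of $S$ in $G$. It is a perfect central extension of $S$.

Enumerate the set given by Theorem \ref{B} for $S$, and lift it to an injective sequence $\{g_n\}$ in $\widetilde S$. Let $\pi$ be a non-trivial irreducible unitary representation of $\widetilde S$. The center acts by scalars, so $\pi\otimes\overline\pi$ factors through $S$.

Suppose that $\pi\otimes\overline\pi$ has a nonzero invariant vector. Then $\pi$ is finite-dimensional. Unitary matrices cannot tend to zero, so Theorem \ref{B} shows that $\pi\otimes\overline\pi$ is trivial. Then $\pi$ is one-dimensional, which is impossible because $\widetilde S$ is perfect.

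Thus $\pi\otimes\overline\pi$ has no nonzero invariant vectors, and Theorem \ref{B} gives $|\langle\pi(g_n)\xi,\zeta\rangle|^2\to0$ for all $\xi,\zeta$. It follows that $\{g_n\}$ is weakly Cauchy in $\widetilde S$, and hence in $G$.
\end{proof}

The groups in Theorem \ref{B} have infinite abelian subgroups, so they do contain infinite Sidon sets. Our methods do not decide the following question.

\begin{quest}
Does every infinite amenable group contain an infinite Sidon set?
\end{quest}

\section{The interpolation property for hyperbolic groups}

We close with the positive results. The first one is elementary.

\begin{lem}\label{closure}
The interpolation property passes to subgroups and is preserved under extensions. In particular, it holds for all virtually solvable groups.
\end{lem}

\begin{proof}
Homomorphisms and translations preserve weakly Cauchy sequences, which gives the assertion about subgroups. Suppose that $H\lhd G$ and $G/H$ have the property, and that $\{g_n\}$ is injective and weakly Cauchy in $G$. Its image in $G/H$ is finite. So a translate of a subsequence lies in $H$. Every function in $B(H)$ extends to a function in $B(G)$, so this translate is weakly Cauchy in $H$, a contradiction. Finally, finite groups and abelian groups have the property.
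\end{proof}

Let $\Gamma$ be a hyperbolic group with a fixed Cayley graph. We use the following standard facts \cite{CDP}.
\begin{itemize}
\item Quasi-geodesics stay uniformly close to the geodesics with the same endpoints.
\item For every $K$ there are $L$ and $K'$ such that a path whose subpaths of length at most $L$ are $(K,K)$-quasi-geodesics is a $(K',K')$-quasi-geodesic. This is the \emph{local-to-global principle}.
\item The stabilizer $\Gamma_\xi$ of a point $\xi\in\partial\Gamma$ is virtually cyclic (possibly finite) and quasi-convex.
\end{itemize}
The proof combines the usual ping-pong argument for quasi-convex sets with the positive definiteness of connection probabilities in percolation.

\begin{proof}[\textbf{Proof of Theorem \ref{D}}]
Suppose that $\{g_n\}$ is injective and weakly Cauchy in $\Gamma$. Choose geodesics $[1,g_n]$. After passing to a subsequence, they converge to a ray $\gamma_+$, and the geodesics $g_n^{-1}[g_n,1]$ converge to a ray $\gamma_-$. Let $\xi_\pm$ be the endpoints of these rays. By Lemma \ref{closure}, each set $a\Gamma_{\xi_\pm}b$, with $a,b\in\Gamma$, contains only finitely many $g_n$.

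Consider the vertex set $\Gamma\times\{+,-\}$, on which $\Gamma$ acts by left translation. To a vertex $v=(x,\pm)$ we attach the ray $\gamma_v=x\gamma_\pm$ and its endpoint $\xi_v=x\xi_\pm$. An \emph{$n$-edge} joins $(x,+)$ to $(xg_n,-)$, and we realize it in the Cayley graph as $x[1,g_n]$. Each vertex lies on exactly one $n$-edge. All paths below are non-backtracking and are realized in this way.

We construct indices $n_1<m_1<n_2<m_2<\cdots$ and $\Gamma$-invariant random graphs $\emptyset=\omega_0\subseteq\omega_1\subseteq\cdots$ on this vertex set. The graph $\omega_j$ is obtained from $\omega_{j-1}$ by adding $n_j$-edges, and it has the following properties.
\begin{enumerate}
\item The paths of $\omega_j$ are quasi-geodesics, with non-random constants depending only on $j$. In particular, $\omega_j$ is a forest.
\item For each $\xi\in\partial\Gamma$, almost surely no component of $\omega_j$ accumulates at $\xi$.
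\item Distinct vertices $v,w$ of the same component satisfy $\xi_v\neq\xi_w$.
\end{enumerate}

Suppose that $\omega_j$ has been constructed. Call a vertex $v$ \emph{exposed} if every path of $\omega_j$ ending at $v$, followed by $\gamma_v$, is an $(R,R)$-quasi-geodesic. By (2), the Gromov products at $v$ between $\xi_v$ and the vertices of the component of $v$ are almost surely bounded. Using (1), we can therefore fix $R$ so that each vertex is exposed with probability at least $9/10$.

Let $v\neq w$ be exposed vertices of one component. Consider the line that comes in along $\gamma_v$, follows the path from $v$ to $w$, and leaves along $\gamma_w$. These lines are quasi-geodesics with uniform, non-random constants. When the middle path is long, this follows from the local-to-global principle. When it is short, there are only finitely many possibilities up to translation, and each of them is a quasi-geodesic by (3).

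Let $\omega^n$ be obtained from $\omega_j$ by adding all $n$-edges with both ends exposed. For any given $L$ and all large $n$, the $n$-edge at a vertex $v$ has length greater than $2L$ and agrees with $\gamma_v$ along its first $L$ units. So a portion of length at most $L$ of a path of $\omega^n$ lies in a single $n$-edge, in a path of $\omega_j$, or in one of the quasi-geodesics considered in the last two paragraphs. By the local-to-global principle, there is $K$, independent of $n$, such that all paths of $\omega^n$ are $(K,K)$-quasi-geodesics when $n$ is large. Thus $\omega^n$ satisfies (1).

It also satisfies (3) when $n$ is large. Indeed, suppose that $v=(x,\alpha)$ and $w=(y,\beta)$ are joined by a path containing an $n$-edge, and that $\xi_v=\xi_w$. Then $x^{-1}y$ belongs to $Q=\{z:z\xi_\beta=\xi_\alpha\}$, which is a left coset of $\Gamma_{\xi_\beta}$. By quasi-convexity, the path lies in $xQB$ for a finite ball $B$ independent of $n$. Hence
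\[
g_n\in B^{-1}Q^{-1}QB=B^{-1}\Gamma_{\xi_\beta}B,
\]
and this is possible for only finitely many $n$.

Choose $n=n_{j+1}$ large enough for all of the above, and such that $|g_n|/K-K>|g_{m_i}|$ for all $i\leq j$. Define $\omega_{j+1}$ by keeping each $n$-edge of $\omega^n$ independently with probability $1/2$. Properties (1) and (3) are inherited from $\omega^n$.

To check (2), note that a component of $\omega_{j+1}$ that accumulates at $\xi$ contains a ray converging to $\xi$, by (1) and K\"onig's lemma. Again by (1), the forest $\omega^n$ contains at most one such ray from each vertex. If this ray has infinitely many $n$-edges, it survives with probability zero. Otherwise it has a tail in $\omega_j$, which is a null event by induction.

Since $g_m\to\xi_+$, property (2) lets us choose $m_{j+1}>n_{j+1}$ so that $(1,+)$ and $(g_{m_{j+1}},-)$ are connected in $\omega_{j+1}$ with probability at most $1/10$. This completes the construction.

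Let $\omega=\bigcup_j\omega_j$. The probability that two vertices are connected in $\omega$ is a $\Gamma$-invariant positive definite kernel on the vertex set. Therefore the function
\[
\varphi(g)=\operatorname{Prob}\big((1,+)\text{ and }(g,-)\text{ are connected in }\omega\big)
\]
belongs to $B(\Gamma)$. Both ends of a given $n_j$-edge are exposed with probability at least $8/10$, so $\varphi(g_{n_j})\geq4/10$.

On the other hand, by the choice of the indices, a path whose last added edge appears after stage $j$ has its ends at distance greater than $|g_{m_j}|$. So $(1,+)$ and $(g_{m_j},-)$ are connected in $\omega$ only if they are connected in $\omega_j$, and $\varphi(g_{m_j})\leq1/10$. Hence $\{\varphi(g_n)\}$ does not converge, which is a contradiction.
\end{proof}

\begin{cor}
Suppose that a group has a finite subnormal series whose factors are abelian or embed in hyperbolic groups. Then each of its infinite subsets contains an infinite $I_0$ set. This applies in particular to free groups, surface groups and braid groups.
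\end{cor}

\begin{proof}
Combine Theorems \ref{FHT} and \ref{D} with Lemma \ref{closure}. Pure braid groups are iterated extensions of free groups, and they have finite index in the braid groups.
\end{proof}

\end{document}
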